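\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\pf}{\noindent{\it Proof.} }
\renewcommand{\qed}{\hfill$\Box$\medskip}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of a $q$-Clausen-Orr type formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\small{\bf Abstract.}
Guo, Guo and Zeng factorized a terminating $_6\phi_5$ series into two
$_3\phi_2$ series. We give a short proof of their formula that uses only one
partial fraction decomposition and the $q$-Chu-Vandermonde sum. The idea is to
let the two factors have independent variables, so that their product can be
recognized from a $q$-difference equation in just one of them.}

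\section{Introduction}

The square of a Gauss hypergeometric series sometimes collapses to a single
series, as in Clausen's formula
\begin{align*}
\left\{{}_{2}F_{1}\left[\begin{array}{c}
a, b\\ a+b+1/2
\end{array};z\right]\right\}^2
={}_3F_{2}\left[\begin{array}{c}
2a, 2b, a+b\\ 2a+2b, a+b+1/2
\end{array};z\right].
\end{align*}
Orr and Bailey found similar formulas for products of two different series
(see \cite{Bailey35}). For $q$-analogues of such results we refer to
\cite[Section 8.8]{GR} and to the more recent papers \cite{Schlosser,CS}.
This note concerns one that arose in the study of congruences for
$q$-Delannoy numbers.

We write $(a;q)_k=\prod_{i=0}^{k-1}(1-aq^i)$ and
$(a_1,\ldots,a_m;q)_k=(a_1;q)_k\cdots(a_m;q)_k$. All the
{\it basic hypergeometric series} that we need have the form
$$
{}_{m+1}\phi_{m}\left[\begin{array}{c}
q^{-n},a_1,\ldots,a_{m}\\ b_1,\ldots,b_{m}
\end{array};q,z\right]
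=\sum_{k=0}^{n}\frac{(q^{-n},a_1,\ldots,a_m;q)_k}{(q,b_1,\ldots,b_m;q)_k}z^k .
$$
The letters $q,a,c,x,y$ are treated as indeterminates. Thus each identity
below is one between rational functions, and it holds for all complex values
at which its two sides are defined.

Extending an identity of Guo and Zeng \cite{GZ}, Guo, Guo and Zeng
\cite[Theorem 1.1]{GGZ} obtained the following factorization.

\begin{thm}[\cite{GGZ}]\label{thm:main}
For every integer $n\geqslant 0$,
\begin{align}
&{}_{3}\phi_{2}\left[\begin{array}{c}
q^{-n}, a, x\\ c,\, 0
\end{array};q,q\right]
{}_{3}\phi_{2}\left[\begin{array}{c}
q^{-n}, a, c/x\\ c,\, 0
\end{array};q,q\right] \notag\\
&\qquad=a^n\, {}_{6}\phi_{5}\left[\begin{array}{c}
q^{-n}, cq^{n}, a, c/a, x, c/x\\
c,\sqrt{c}, -\sqrt{c}, \sqrt{cq}, -\sqrt{cq}
\end{array};q,q\right]. \label{eq:main}
\end{align}
\end{thm}

The proof in \cite{GGZ} multiplies out the left-hand side and finds its
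coefficients in the basis $(x,c/x;q)_k$. This takes three lemmas: an expansion
of $(x;q)_k+(c/x;q)_k$ quoted from \cite{GZ}, the evaluation of a double sum by
locating all its zeros, and a second form of that evaluation. One can also
reach \eqref{eq:main} from a nonterminating product formula of Gasper and
Rahman \cite{GR89} (see the remark in Section~\ref{sec:main}), but that formula
already contains the factorization.

Our aim is a proof that needs none of these results. We replace $c/x$ by an
independent variable $y$ and prove the following identity, which reduces to
\eqref{eq:main} when $xy=c$.

\begin{thm}\label{thm:two}
For every integer $n\geqslant 0$, with $d=aq^{1-n}/c$,
\begin{align}
&{}_{3}\phi_{2}\left[\begin{array}{c}
q^{-n}, a, x\\ c,\, 0
\end{array};q,q\right]
{}_{3}\phi_{2}\left[\begin{array}{c}
q^{-n}, a, y\\ c,\, 0
\end{array};q,q\right] \notag\\
&\qquad=\frac{a^n(c/a;q)_n}{(c;q)_n}\sum_{r=0}^{n}\sum_{s=0}^{n-r}
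\frac{(q^{-n},a;q)_{r+s}\,(x,y;q)_r}{(q,c;q)_r\,(q,d;q)_s}\,
q^{r+s}\left(\frac{xy}{c}\right)^{s}. \label{eq:two}
\end{align}
\end{thm}

We claim no novelty for \eqref{eq:two} itself. It is a $q$-analogue of Watson's
expression \cite{Watson} for a product of two Jacobi polynomials as an Appell
series $F_4$, and Gasper and Rahman \cite{GR84} have given more general
formulas of this type for balanced $_4\phi_3$ series (see also
\cite[Section 8.3]{GR}). Both steps of our argument have classical models.
Recognizing a double series as a product by separating variables in a
differential equation goes back to Bateman; see Koornwinder \cite{Koornwinder}.
Specializing a two-variable product formula is how one gets the $q\to1$ case of
\eqref{eq:main}, which is due to Bailey \cite{Bailey35}: put $z+\zeta=z\zeta$
in the Burchnall-Chaundy expansion \cite[(15.16.3)]{DLMF}. What this note adds
is that the whole argument can be carried out for $q$-series in a few lines.
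The double sum in \eqref{eq:two} satisfies the required $q$-difference equation
simply because $(1-yq^r)+yq^r=1$.

The only result used without proof is the $q$-Chu-Vandermonde sum
\cite[Appendix (II.6)]{GR}, valid for integers $N\geqslant0$:
\begin{align}
{}_{2}\phi_{1}\left[\begin{array}{c}
q^{-N},u\\ v
\end{array};q,q\right]
=\frac{u^N(v/u;q)_N}{(v;q)_N}
=\prod_{i=0}^{N-1}\frac{u-vq^i}{1-vq^i}. \label{eq:chu}
\end{align}
Section~\ref{sec:lemma} contains our one lemma. It gives Theorem~\ref{thm:two}
in Section~\ref{sec:two}, and Theorem~\ref{thm:main} follows in
Section~\ref{sec:main}.

\section{A lemma\label{sec:lemma}}

From now on $b=q^{-n}$, so that $d=abq/c$. For integers $r,s,m\geqslant0$ put
$$
e_{r,s}(x)=(x;q)_r\,x^s,\qquad \lambda_m=(1-aq^m)(1-bq^m),
$$
and define a linear operator $L$ on polynomials in $x$ by
$$
(Lf)(x)=\frac{ab(x-1)f(qx)+(x-c)f(x/q)+\big(ab+c-(a+b)x\big)f(x)}{x}.
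$$
Up to a rescaling of $x$, this is the operator in the $q$-difference equation
of the little $q$-Jacobi polynomials \cite[Section 3.12]{KS}, but we need no
facts about them.

\begin{lem}\label{lem:L}
For all $r,s\geqslant 0$,
\begin{align}
q^{r+s}Le_{r,s}
&=\lambda_{r+s}\,e_{r,s}-(1-q^r)(1-cq^{r-1})\,e_{r-1,s}\notag\\
&\quad{}-cq^r(1-q^s)(1-dq^{s-1})\,e_{r,s-1}, \label{eq:L}
\end{align}
where a term with a negative index has coefficient $0$ and is omitted.
\end{lem}

\pf By the definitions,
$$
\frac{Le_{r,s}}{e_{r,s}}
=\frac1x\left(-abq^s(1-xq^r)+\frac{(x-c)(1-x/q)}{q^s(1-xq^{r-1})}
+ab+c-(a+b)x\right).
$$
This rational function of $x$ is bounded at infinity and has at most simple
poles, at $x=q^{1-r}$ and $x=0$. It therefore equals
$A+B/(1-xq^{r-1})+C/x$. Letting $x$ tend to $\infty$, $q^{1-r}$ and $0$ in
turn, we read off
\begin{align*}
A&=abq^{r+s}+q^{-r-s}-a-b=q^{-r-s}\lambda_{r+s},\\
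B&=q^{-s}(1-cq^{r-1})(1-q^{-r})=-q^{-r-s}(1-q^r)(1-cq^{r-1}),\\
C&=-abq^s-cq^{-s}+ab+c=-cq^{-s}(1-q^s)(1-dq^{s-1}).
\end{align*}
Multiplying by $q^{r+s}e_{r,s}$ gives \eqref{eq:L}. \qed

\section{Proof of Theorem \ref{thm:two}\label{sec:two}}

Let $P(x)$ be the first $_3\phi_2$ series in \eqref{eq:two}, and let $S(x,y)$
be the double sum there, without its prefactor. Thus
$$
S(x,y)=\sum_{r,s\geqslant0}w_{r,s}\,q^{r+s}e_{r,s}(x)\,e_{r,s}(y),
\qquad
w_{r,s}=\frac{(a,b;q)_{r+s}}{(q,c;q)_r\,(q,d;q)_s\,c^s},
$$
where $w_{r,s}=0$ for $r+s>n$. The coefficients satisfy
$$
(1-q^{r+1})(1-cq^r)\,w_{r+1,s}=\lambda_{r+s}w_{r,s}
=c(1-q^{s+1})(1-dq^s)\,w_{r,s+1}.
$$
Apply $L$ to $S$ in the variable $x$, using \eqref{eq:L}. Replace $r$ by $r+1$
in the second of the three resulting sums, and $s$ by $s+1$ in the third. Then
$$
LS=\sum_{r,s\geqslant0}\lambda_{r+s}w_{r,s}\,e_{r,s}(x)
\big(e_{r,s}(y)-e_{r+1,s}(y)-q^re_{r,s+1}(y)\big)=0,
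$$
since the last factor is $e_{r,s}(y)\big(1-(1-yq^r)-yq^r\big)=0$.

As $S$ has degree at most $n$ in $x$, we may write
$S(x,y)=\sum_{j=0}^n\sigma_j(y)(x;q)_j$. By the case $s=0$ of \eqref{eq:L},
the vanishing of the coefficient of $(x;q)_j$ in $LS$ means that
$$
(1-q^{j+1})(1-cq^j)\,\sigma_{j+1}=q\lambda_j\sigma_j\qquad(0\leqslant j<n).
$$
Hence $\sigma_j=\sigma_0\,q^j(a,b;q)_j/(q,c;q)_j$, that is,
$$
S(x,y)=P(x)\,\sigma_0(y).
$$
At $x=0$ only the terms of $S$ with $s=0$ survive, and they add up to $P(y)$.
So $P(y)=P(0)\sigma_0(y)$, and therefore
$$
P(x)P(y)=P(0)\,S(x,y).
$$
This is \eqref{eq:two}, because $P(0)=a^n(c/a;q)_n/(c;q)_n$ by
\eqref{eq:chu}. \qed

\section{Proof of Theorem \ref{thm:main}\label{sec:main}}

Put $y=c/x$ in \eqref{eq:two} and use
$(q^{-n},a;q)_{r+s}=(q^{-n},a;q)_r\,(q^{r-n},aq^r;q)_s$. By \eqref{eq:chu},
the sum over $s$ is
\begin{align*}
{}_{2}\phi_{1}\left[\begin{array}{c}
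q^{r-n},aq^r\\ d
\end{array};q,q\right]
&=\prod_{i=0}^{n-r-1}\frac{aq^r-dq^i}{1-dq^i}
=\prod_{j=r}^{n-1}\frac{1-cq^{r+j}}{1-cq^j/a}\\[5pt]
&=\frac{(c;q)_n}{(c/a;q)_n}\cdot\frac{(cq^n,c/a;q)_r}{(c;q)_{2r}},
\end{align*}
where $j=n-1-i$, so that $dq^i=aq^{-j}/c$. Consequently
$$
P(x)P(c/x)=a^n\sum_{r=0}^n
\frac{(q^{-n},cq^n,a,c/a,x,c/x;q)_r}{(q,c;q)_r\,(c;q)_{2r}}\,q^r .
$$
Since $(c;q)_{2r}=(\sqrt c,-\sqrt c,\sqrt{cq},-\sqrt{cq};q)_r$, this is
\eqref{eq:main}. \qed

\medskip
\noindent{\it Remark.}
Gasper and Rahman \cite{GR89} (see also \cite[Section 8.8]{GR}) expressed the
nonterminating product
$$
{}_{2}\phi_{1}\left[\begin{array}{c}
\alpha,\beta\\ \gamma
\end{array};q,z\right]
{}_{2}\phi_{1}\left[\begin{array}{c}
\alpha,\alpha q/\gamma\\ \alpha q/\beta
\end{array};q,z\right]
$$
in terms of two $_6\phi_5$ series. Take
$(\alpha,\beta,\gamma,z)=(q^{-n},x,xq^{1-n}/c,aq/c)$. Jackson's transformation
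\cite[Appendix (III.7)]{GR} turns the two factors into multiples of $P(x)$ and
$P(c/x)$. One of the $_6\phi_5$ series drops out, and the other is a multiple
of the series in \eqref{eq:main} summed backwards. This connection plays no
part in the proof above, and we have not treated the nonterminating case.

\end{document}
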